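\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\bg}{\mathbf g}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\A}{\mathbf A}
\newcommand{\C}{\mathbf C}
\newcommand{\bH}{\mathbf H}
\newcommand{\I}{\mathbf I}
\newcommand{\M}{\mathbf M}
\newcommand{\N}{\mathbf N}
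\newcommand{\bP}{\mathbf P}
\newcommand{\Z}{\mathbf Z}

\title{Faster Single-Pass Least Squares and Kernel Regression\\ via Dyadic Momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stochastic gradient methods solve least squares in one pass with linear memory, but on ill-conditioned data they need many more samples than empirical risk minimization. Momentum closes part of this gap, and it has been open how much of it can be closed. We settle this question, up to logarithmic factors, for methods that combine stochastic gradients linearly. For Gaussian covariates whose covariance eigenvalues satisfy $\mu\le\lambda_i\le\bar\lambda_i$, a method with logarithmically many momentum buffers reaches the optimal statistical rate after $\tilde O(\sum_i(\bar\lambda_i/\mu)^{1/2})$ samples. This improves on the $\tilde O((d\sum_i\bar\lambda_i/\mu)^{1/2})$ samples of accelerated SGD, and we prove that no linear method does better, whatever its memory. The upper bound holds for general distributions under a fourth moment condition. It gives a new memory-sample trade-off, and it shows that one pass attains the minimax rate on hard kernel regression problems for which multiple passes have been used. Our approach carries the hierarchy of block averages behind the Block-Nystr\"om method over to a stream, and runs all of its levels side by side.
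\end{abstract}

\section{Introduction}

Least squares regression is the basic test case for learning from a stream. Empirical risk minimization (ERM) makes the best use of the samples, but it stores a $d\times d$ matrix. Stochastic gradient descent (SGD) stores only a few vectors, and with iterate averaging it eventually matches the risk of ERM \citep{bach2013,frostig2015}. The price is a burn-in period, which for ill-conditioned data can be far longer than the dimension.

In the standard model, we observe i.i.d.\ pairs $(\ba,y)\in\R^d\times\R$ with $y=\langle\ba,\bw^*\rangle+\epsilon$, where $\bH=\E[\ba\ba^\top]\succeq\mu\I$, $\E[\epsilon\ba]=0$ and $\E[\epsilon^2\ba\ba^\top]\preceq\sigma^2\bH$. The excess risk of $\bw$ is $\|\bw-\bw^*\|_{\bH}^2$, and its optimal order after $n$ samples is $\sigma^2d/n$. By the \emph{burn-in} of a method we mean the number of samples it needs to halve the effect of its starting point while keeping this noise term. Known burn-in bounds are stated through fourth moments. Let $\rho_s$ be the smallest number such that
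\begin{align}
\E\big[(\ba^\top\bH^{-s}\ba)\,\ba\ba^\top\big]\preceq\rho_s\bH.\label{eq:rho}
\end{align}
The burn-in of SGD is governed by the condition number $\kappa=\rho_0/\mu$, and that of ERM by the statistical condition number $\tilde\kappa=\rho_1$. For Gaussian covariates, $\kappa\approx\tr(\bH)/\mu$ and $\tilde\kappa\approx d$.

\citet{jain2018} showed that a suitable form of momentum reduces the burn-in to $\tilde O(\sqrt{\kappa\tilde\kappa})$, where $\tilde O$ hides logarithmic factors, and they left open a matching lower bound. To our knowledge, theirs is still the best general guarantee with $\tilde O(d)$ memory. It leaves a polynomial gap to ERM for the heavy-tailed spectra that are common in practice. For example, if $\lambda_i(\bH)=i^{-2}$, then ERM needs $d$ samples and accelerated SGD needs $d^{3/2}$. We therefore ask:
\begin{quote}
\textit{Given the spectral decay of the data, how far can momentum reduce the number of samples that a single-pass method needs?}
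\end{quote}

We show that the answer is determined by the intermediate exponent $s=1/2$ in \eqref{eq:rho}. It is attained by a method that we call Dyadic Momentum.

\begin{theorem}[Dyadic Momentum]\label{t:main}
Given $\mu$, a bound $\kappa_*\ge\rho_{1/2}/\sqrt\mu$ and a starting point $\bw_0$, there is $n_0=O(\kappa_*\log^4(2\kappa_*))$ such that for every $n\ge2n_0$, Dyadic Momentum:
\begin{enumerate}
\item returns $\hat\bw$ with $\E\|\hat\bw-\bw^*\|_{\bH}^2\le2^{-n/n_0}\|\bw_0-\bw^*\|_{\bH}^2+35\sigma^2d/n$;
\item reads each of the $n$ samples once, and stores $O(d\log(2\kappa_*))$ numbers;
\item takes $O(d\log(2\kappa_*))$ time per sample.
\end{enumerate}
\end{theorem}

We always have $\tilde\kappa\le\rho_{1/2}/\sqrt\mu\le\sqrt{\kappa\tilde\kappa}$, so up to logarithms this is never worse than accelerated SGD. For Gaussian covariates we can take $\kappa_*=3\sum_i\sqrt{\lambda_i/\mu}$ (Lemma~\ref{l:moments}). Table~\ref{tab} compares the bounds. In particular, $\tilde O(d)$ memory and $\tilde O(d)$ samples suffice together whenever $\lambda_i/\mu=O((d/i)^2)$, which allows $\lambda_1/\mu$ to be as large as $d^2$.

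\begin{table}[t]
\centering
\begin{tabular}{l|c|c|c}
Method&Memory&Burn-in&$\lambda_i=i^{-2}$\\\hline
ERM&$d^2$&$d$&$d$\\
Averaged SGD&$d$&$\sum_i\lambda_i/\mu$&$d^2$\\
Accelerated SGD \citep{jain2018}&$d$&$(d\sum_i\lambda_i/\mu)^{1/2}$&$d^{3/2}$\\
Dyadic Momentum (Theorem~\ref{t:main})&$d$&$\sum_i(\lambda_i/\mu)^{1/2}$&$d$\\
Lower bound for linear methods (Theorem~\ref{t:lower})&any&$\sum_i(\lambda_i/\mu)^{1/2}$&$d$
\end{tabular}
\caption{Least squares with Gaussian covariates, up to logarithmic factors. The lower bound is for the worst covariance whose eigenvalues lie between $\mu$ and the given $\lambda_i$.}
\label{tab}
\end{table}

Our second result shows that this rate is the limit of momentum. A \emph{linear method} forms its query points and its output as fixed linear combinations of past stochastic gradients (Definition~\ref{d:linear}). This covers any step size schedule, mini-batching, averaging, variance reduction, and any number of momentum terms. For $\bar\lambda_1\ge\dots\ge\bar\lambda_d\ge\mu$, let $\mathcal C$ be the set of covariances with $\mu\le\lambda_i(\bH)\le\bar\lambda_i$ for all $i$.

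\begin{theorem}[Lower bound]\label{t:lower}
Let $\ba\sim\mathcal N(0,\bH)$, $y=\langle\ba,\bw^*\rangle$ and $\delta\in(0,1)$. Say that a linear method is $\delta$-accurate on $\bH$ if $\E\|\hat\bw-\bw^*\|_{\bH}^2\le\delta\|\bw^*\|_{\bH}^2$ for all $\bw^*$.
\begin{enumerate}
\item If a linear method with $n$ samples is $\delta$-accurate on every $\bH\in\mathcal C$, then
\begin{align*}
n\ \ge\ \frac{\ln(1/\delta)}6\max_k\,k\sqrt{\bar\lambda_k/\mu}\ \ge\ \frac{\ln(1/\delta)}{6(1+\ln d)}\sum_{i=1}^d\sqrt{\bar\lambda_i/\mu}.
\end{align*}
\item If $k\ge\sqrt{\bar\lambda_k/\mu}$, then there is a single $\bH\in\mathcal C$ on which every $\frac1{16}$-accurate linear method needs $\Omega(k\sqrt{\bar\lambda_k/\mu})$ samples, even if its coefficients are tuned to $\bH$.
\end{enumerate}
\end{theorem}

Dyadic Momentum started at zero is linear. So, for every eigenvalue profile and every $\delta\le1/2$, the sample complexity of linear methods on $\mathcal C$ is $\tilde\Theta(\sum_i\sqrt{\bar\lambda_i/\mu}\cdot\log(1/\delta))$. A constant profile gives $\Omega(\sqrt{\kappa\tilde\kappa}\log(1/\delta))$ for the worst-case values of $\kappa$ and $\tilde\kappa$ over $\mathcal C$. Thus, among linear methods, the bound of \citet{jain2018} is optimal in terms of $\kappa$ and $\tilde\kappa$ alone. Theorem~\ref{t:lower} makes no claim about nonlinear algorithms with small memory.

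\paragraph{Construction} Let $J$ be the smallest positive integer with $2^{J-1}\ge160J^{5/2}\kappa_*$, and set
\begin{align}
T=2^{J-1},\qquad\eta=\frac1{\mu T^2},\qquad n_0=\lceil600J^{3/2}T\rceil,\qquad\beta_j=1-2^{-j}\quad(0\le j<J).\label{eq:params}
\end{align}
An \emph{epoch} of length $m$ starts from a point $\bw_0$ and from buffers $\bv_0=\dots=\bv_{J-1}=0$. At step $t$ it reads a fresh sample and performs
\begin{align}
\bg_t=(\langle\ba_t,\bw_t\rangle-y_t)\ba_t+\lambda\bw_t,\qquad\bv_j\leftarrow\beta_j\bv_j+\bg_t\ \ \text{for all }j,\qquad\bw_{t+1}=\bw_t-\eta\sum_j\bv_j.\label{eq:update}
\end{align}
It returns $\bar\bw=\frac1m\sum_{t<m}\bw_t$. Here $\lambda\ge0$ is an optional regularizer, which is zero in Theorem~\ref{t:main}. The method runs $\lfloor n/(2n_0)\rfloor$ epochs of length $n_0$ and then one epoch on the remaining samples. Each epoch starts from the output of the previous one. The update \eqref{eq:update} is the aggregated momentum rule of \citet{lucas2019}, who proposed it as a way to damp oscillations. What we add is its tuning and its stochastic analysis.

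\paragraph{Key technical insights} Three ideas lead to these results. We describe them informally here.
\begin{enumerate}
\item \textit{A hierarchy of block averages.} \citet{garg2025} observed that an average of many small low-rank approximations sees the tail of a spectrum, which no single one of them does. They invert such an average through a chain in which each level has $c$ times fewer blocks and a $c^2$ times larger regularizer. We take each sample $\ba_t\ba_t^\top$ as a rank-one block, which can be applied to a vector and then discarded. At regularizer $\nu$, a useful average needs about $d_\nu=\sum_i\lambda_i/(\lambda_i+\nu)$ blocks, and the chain calls this level about $\sqrt{\nu/\mu}$ times. The product is at most $\sum_i\sqrt{\lambda_i/\mu}$ at every level.
\item \textit{Running the levels side by side.} A nested solver loses at least a constant factor per level, so we add the levels instead. Buffer $j$ averages about $2^j$ blocks and damps the eigenvalues near $4^{-j}/\eta$. This is the schedule above with $c=2$. A single buffer damps only one scale, and the other scales resonate with the sampling noise. With all the buffers present, the noise is amplified by at most $O(J)$ at every scale.
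\item \textit{Variance limits the degree.} The mean error of a linear method is a polynomial in $\bH$ of degree up to $n$. We show that, on an eigenspace of dimension $k$, bounded variance forces this polynomial to grow in the complex plane as if its degree were $n/k$. This yields the lower bound.
\end{enumerate}

\subsection{Application: Memory-sample trade-offs}

\citet{sharan2019} showed that subquadratic memory increases the sample complexity of high-accuracy regression, and asked about the role of conditioning. Our analysis gives an upper bound for every memory budget. A stored low-rank preconditioner removes the top of the spectrum, and Dyadic Momentum handles the tail.

\begin{corollary}[Memory-sample trade-off]\label{c:memory}
Let $\ba\sim\mathcal N(0,\bH)$ with $\bH\in\mathcal C$, and let $1\le k\le d$. There is a single-pass algorithm which first stores $O(k)$ samples and then, with probability at least $1-e^{-k}$ over them, satisfies the risk bound of Theorem~\ref{t:main} with
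\begin{align*}
\kappa_*=O\Big(\sum_{i>k/2}\sqrt{\bar\lambda_i/\mu}\Big).
\end{align*}
It stores $O(kd+d\log(2\kappa_*))$ numbers.
\end{corollary}

\subsection{Application: Hard learning problems over Hilbert spaces}

Kernel regression is usually studied under a smoothness exponent $\zeta$, a capacity exponent $\gamma$ and an embedding exponent $\alpha\in[\gamma,1]$ (Assumption~\ref{as:kernel}). The minimax rate is $n^{-2\zeta/(2\zeta+\gamma)}$, and kernel ridge regression is known to attain it when $2\zeta+\gamma>\alpha$ \citep{fischer2020}. Single-pass SGD attains it when $2\zeta+\gamma>1$ \citep{dieuleveut2016}. For the remaining \emph{hard} problems, \citet{pillaud2018} recovered the rate by making a polynomial number of passes. A burn-in of $\sqrt{\kappa\tilde\kappa}$ allows one pass only when $2\zeta+\gamma>(1+\alpha)/2$. We reach the limit of linear methods.

\begin{corollary}[One pass for hard problems]\label{c:kernel}
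Under Assumption~\ref{as:kernel}, one pass of Dyadic Momentum achieves excess risk
\begin{align*}
\tilde O\Big(n^{-\frac{2\zeta}{\max\{2\zeta+\gamma,\ \alpha,\ 1/2\}}}\Big),
\end{align*}
with no logarithmic factor when $2\zeta+\gamma>\max\{\alpha,1/2\}$. Every linear method has worst-case excess risk $\Omega(n^{-4\zeta})$, so none attains the minimax rate when $2\zeta+\gamma<1/2$.
\end{corollary}

In particular, for $\alpha\ge1/2$, one pass is optimal in the whole range $2\zeta+\gamma>\alpha$.

\subsection{Background and further related work}

Heavy ball and Nesterov momentum can fail to improve on SGD with small batches \citep{kidambi2018}. The accelerated method of \citet{jain2018} was extended to non-strongly convex problems by \citet{varre2022}, and to overparameterized problems by \citet{li2024}. For power-law spectra, \citet{zhang2024} and \citet{ferbach2025} showed that a well-tuned momentum buffer improves the exponents of SGD. \citet{kelner2022} gave low-memory methods for spectra that consist of a few separated clusters.

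The closest work to our upper bound is the corner gradient descent of \citet{yarotsky2025}. It studies stationary methods with infinite memory through their generating functions, and approximates them with finitely many buffers. For noiseless problems with power-law spectra, it obtains asymptotic exponents that reflect the same acceleration as ours. We also argue in the frequency domain. Our guarantee is non-asymptotic, allows arbitrary spectra and label noise, and is proved for $O(\log\kappa_*)$ buffers. Our lower bound also covers non-stationary methods. It builds on the polynomial method for oblivious algorithms \citep{arjevani2016}.

The quantity $\sum_i\sqrt{\lambda_i/\mu}$ is the iteration count of accelerated coordinate descent in the eigenbasis \citep{allenzhu2016}. For matrices held in memory, \citet{derezinski2026} obtained this spectral dependence, and better ones, in any basis by recursive preconditioning. Their algorithms, like that of \citet{garg2025}, store their sketches and reuse them, which a single pass with $\tilde O(d)$ memory does not allow.

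\section{Preliminaries}

We write $\|\bw\|_{\M}^2=\bw^\top\M\bw$, and we use $\preceq$ for the Loewner order. Memory and time count real numbers and arithmetic operations. To cover the applications, we work in a more general model. The covariate $\ba$ lies in a separable Hilbert space, $\E\|\ba\|^2<\infty$, and $\bH=\E[\ba\ba^\top]$. We fix $0\le\lambda\le\mu$ with $\mu>0$ such that $\M:=\bH+\lambda\I\succeq\mu\I$.

\begin{assumption}[Noise]\label{as:noise}
We have $y=f(\ba)+\epsilon$, where $\E[f(\ba)^2]<\infty$, $\E[\epsilon\ba]=0$ and $\E[\epsilon^2\ba\ba^\top]\preceq\sigma^2\bH$.
\end{assumption}

\begin{assumption}[Moments]\label{as:moment}
There is $\rho\ge\sqrt\mu$ such that $\E[\varphi(\ba)^2\,\ba^\top\M^{-1/2}\ba]\le\rho\,\E[\varphi(\ba)^2]$ for every function $\varphi(\ba)=\langle\ba,\bw\rangle$ and every function $\varphi(\ba)=\langle\ba,\bw\rangle-f(\ba)$. We set $\kappa_*=\rho/\sqrt\mu$.
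\end{assumption}

Define the regularized risk $R_\lambda(\bw)=\E[(\langle\ba,\bw\rangle-f(\ba))^2]+\lambda\|\bw\|^2$, and let $\bw_\lambda$ be its minimizer. Let
\begin{align*}
\psi(\ba)=\langle\ba,\bw_\lambda\rangle-f(\ba),\qquad\Delta=\E[\psi(\ba)^2],\qquad d_\lambda=\tr(\bH\M^{-1}).
\end{align*}
Optimality of $\bw_\lambda$ gives $\E[\psi(\ba)\ba]=-\lambda\bw_\lambda$ and $R_\lambda(\bw)=R_\lambda(\bw_\lambda)+\|\bw-\bw_\lambda\|_{\M}^2$. The following facts are proved in Appendix~\ref{a:aux}.

\begin{lemma}[Moment bounds]\label{l:moments}\leavevmode
\begin{enumerate}
\item Assumption~\ref{as:moment} implies $\E[(\ba^\top\M^{-1/2}\ba)\ba\ba^\top]\preceq\rho\bH$ and $\|\M\|\le4\rho^2$.
\item If $f$ is linear and $\E\langle\ba,\bw\rangle^4\le C\|\bw\|_{\bH}^4$ for all $\bw$, then Assumption~\ref{as:moment} holds with $\rho=\max\{\sqrt\mu,\,C\tr(\bH\M^{-1/2})\}$. For Gaussian covariates, $C=3$.
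\item For $\lambda=0$, we have $1\le\tilde\kappa\le\rho_{1/2}/\sqrt\mu\le\sqrt{\kappa\tilde\kappa}$.
\end{enumerate}
\end{lemma}

\section{Analysis of Dyadic Momentum}

We first reduce an epoch to a scalar linear system and bound its response. We then control the bias and the variance of an epoch, and finish with the proof of Theorem~\ref{t:main}.

\subsection{The response of the buffers}

Let $\be_t=\bw_t-\bw_\lambda$. Since $\E[\psi(\ba)\ba]=-\lambda\bw_\lambda$, the gradient in \eqref{eq:update} is $\bg_t=\M\be_t+\bxi_t$, where
\begin{align}
\bxi_t=(\ba_t\ba_t^\top-\bH)\be_t+\big(\psi(\ba_t)\ba_t-\E[\psi(\ba)\ba]\big)-\epsilon_t\ba_t.\label{eq:noise}
\end{align}
For a sequence $(\be_t)$, write $\be(u)=\sum_{t\ge0}\be_tu^t$ for its formal power series. The series of buffer $j$ is $\bg(u)/(1-\beta_ju)$, so
\begin{align*}
\be(u)=\frac{\be_0}{1-u}-G(u)\bg(u),\qquad\text{where}\quad G(u)=\eta\sum_{j<J}\frac u{(1-u)(1-\beta_ju)}.
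\end{align*}
Define polynomials $h_t(x)$ and $b_t(x)$ by
\begin{align*}
K_x(u)=\frac{G(u)}{1+xG(u)}=\sum_{t\ge1}h_t(x)u^t,\qquad B_x(u)=\frac1{(1-u)(1+xG(u))}=\sum_{t\ge0}b_t(x)u^t.
\end{align*}
Substituting $\bg(u)=\M\be(u)+\bxi(u)$ and solving for $\be(u)$ gives
\begin{align}
\be_t=b_t(\M)\be_0-\sum_{s<t}h_{t-s}(\M)\bxi_s.\label{eq:solution}
\end{align}
Also, comparing coefficients in $xK_x(u)/(1-u)=1/(1-u)-B_x(u)$ gives
\begin{align}
x\sum_{i=1}^th_i(x)=1-b_t(x).\label{eq:step}
\end{align}
The next lemma is the core of the upper bound. Its proof is in Appendix~\ref{a:response}.

\begin{lemma}[Response bounds]\label{l:response}
With the parameters \eqref{eq:params}, for every $x\in[\mu,4\rho^2]$,
\begin{align*}
\sum_{t\ge1}h_t(x)^2\le\frac{x^{-3/2}}{4\rho}\qquad\text{and}\qquad\sum_{t\ge0}b_t(x)^2\le\frac{n_0}{16}.
\end{align*}
\end{lemma}

For comparison, plain SGD with step size $\eta$ has $\sum_th_t(x)^2\approx\eta/x$. The extra factor $x^{-1/2}$ in Lemma~\ref{l:response} is what replaces $\rho_0$ by $\rho_{1/2}$.

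\subsection{Bias and variance of one epoch}

\begin{lemma}[One epoch]\label{l:epoch}
Under Assumptions~\ref{as:noise} and~\ref{as:moment}, an epoch of length $m\ge n_0$ satisfies
\begin{align*}
\E\|\bar\bw-\bw_\lambda\|_{\M}^2\le\frac{n_0}{4m}\|\bw_0-\bw_\lambda\|_{\M}^2+2\Delta+\frac{13\sigma^2d_\lambda}m.
\end{align*}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:moments}, the spectrum of $\M$ lies in $[\mu,4\rho^2]$, so Lemma~\ref{l:response} applies to it. By linearity, $\be_t=\be_t'+\be_t''$, where the two sequences solve \eqref{eq:solution} with
\begin{align*}
\be_0'&=\be_0,&\bxi_t'&=(\ba_t\ba_t^\top-\bH)\be_t'+\psi(\ba_t)\ba_t-\E[\psi(\ba)\ba],\\
\be_0''&=0,&\bxi_t''&=(\ba_t\ba_t^\top-\bH)\be_t''-\epsilon_t\ba_t.
\end{align*}
Both noise sequences are martingale differences, so their cross terms at different times vanish in expectation. Let $\bar\be'$ and $\bar\be''$ denote the averages over $t<m$.

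\emph{Bias.} Given the past, $\bxi_t'$ is the centered version of $\varphi_t(\ba_t)\ba_t$, where $\varphi_t(\ba)=\langle\ba,\be_t'\rangle+\psi(\ba)$. Assumption~\ref{as:moment} applies to $\varphi_t$, and so
\begin{align*}
\E\|\bxi_t'\|_{\M^{-1/2}}^2\le\rho\,\E[\varphi_t(\ba_t)^2]\le2\rho\big(\E\|\be_t'\|_{\M}^2+\Delta\big).
\end{align*}
By induction on $t$, this shows that $F=\sum_{t<m}\E\|\be_t'\|_{\M}^2$ is finite. Lemma~\ref{l:response} gives $\sum_t\M h_t(\M)^2\preceq\M^{-1/2}/(4\rho)$. Summing the second moments in \eqref{eq:solution} over $t<m$, we get
\begin{align*}
F\le\frac{n_0}{16}\|\be_0\|_{\M}^2+\frac1{4\rho}\sum_{s<m}\E\|\bxi_s'\|_{\M^{-1/2}}^2\le\frac{n_0}{16}\|\be_0\|_{\M}^2+\frac{F+m\Delta}2.
\end{align*}
Hence $F\le\frac{n_0}8\|\be_0\|_{\M}^2+m\Delta$. By convexity, $\E\|\bar\be'\|_{\M}^2\le F/m\le\frac{n_0}{8m}\|\be_0\|_{\M}^2+\Delta$.

\emph{Variance.} As in \citet{jain2018}, we bound covariances in the Loewner order. Let $\N_t=\E[\bxi_t''\bxi_t''^\top]$ and $\C_t=\E[\be_t''\be_t''^\top]$. We show by induction that $\N_t\preceq4\sigma^2\bH$. If this holds for all $s<t$, then, since $\bH$ commutes with $\M$,
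\begin{align*}
\C_t=\sum_{s<t}h_{t-s}(\M)\N_sh_{t-s}(\M)\preceq\frac{\sigma^2}\rho\bH\M^{-3/2}\preceq\frac{\sigma^2}\rho\M^{-1/2}.
\end{align*}
Given the past, $\bxi_t''$ is the centered version of $(\langle\ba_t,\be_t''\rangle-\epsilon_t)\ba_t$. Lemma~\ref{l:moments} and Assumption~\ref{as:noise} then give
\begin{align*}
\N_t\preceq2\,\E[(\ba^\top\C_t\ba)\ba\ba^\top]+2\sigma^2\bH\preceq4\sigma^2\bH,
\end{align*}
which completes the induction. By \eqref{eq:solution} and \eqref{eq:step},
\begin{align*}
\bar\be''=-\frac1m\sum_{s<m}\M^{-1}\big(\I-b_{m-1-s}(\M)\big)\bxi_s''.
\end{align*}
By Lemma~\ref{l:response} and the triangle inequality, $\sum_{t<m}(1-b_t(x))^2\le(\sqrt m+\sqrt{n_0}/4)^2\le\frac{25}{16}m$. Therefore,
\begin{align*}
\E\|\bar\be''\|_{\M}^2\le\frac{4\sigma^2}{m^2}\tr\Big(\bH\M^{-1}\sum_{t<m}(\I-b_t(\M))^2\Big)\le\frac{25\sigma^2d_\lambda}{4m}.
\end{align*}
The lemma follows from $\|\bar\bw-\bw_\lambda\|_{\M}^2\le2\|\bar\be'\|_{\M}^2+2\|\bar\be''\|_{\M}^2$.
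\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

We prove a more general statement.

\begin{theorem}[Extended Theorem~\ref{t:main}]\label{t:general}
Under Assumptions~\ref{as:noise} and~\ref{as:moment}, we have $n_0=O(\kappa_*\log^4(2\kappa_*))$, and for all $n\ge2n_0$,
\begin{align*}
\E\|\hat\bw-\bw_\lambda\|_{\M}^2\le2^{-n/n_0}\|\bw_0-\bw_\lambda\|_{\M}^2+3\Delta+\frac{35\sigma^2d_\lambda}n.
\end{align*}
\end{theorem}

\begin{proof}
Minimality of $J$ gives $T\le320J^{5/2}\kappa_*$. Hence $J=O(\log(2\kappa_*))$, and the bound on $n_0$ follows. Let $E_0=\|\bw_0-\bw_\lambda\|_{\M}^2$ and $q=\lfloor n/(2n_0)\rfloor$. By Lemma~\ref{l:epoch}, the expected squared error after the $q$ short epochs is at most
\begin{align*}
4^{-q}E_0+\frac43\Big(2\Delta+\frac{13\sigma^2d_\lambda}{n_0}\Big).
\end{align*}
The last epoch has length $m\ge n/2\ge n_0$. One more application of Lemma~\ref{l:epoch} bounds the final error by $4^{-q-1}E_0+\frac83\Delta+\frac{52}3\sigma^2d_\lambda/m$. It remains to use $q+1\ge n/(2n_0)$ and $m\ge n/2$.
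\end{proof}

For Theorem~\ref{t:main}, take $\lambda=0$, $f(\ba)=\langle\ba,\bw^*\rangle$ and $\rho=\kappa_*\sqrt\mu$. Assumption~\ref{as:moment} then follows from \eqref{eq:rho} and Lemma~\ref{l:moments}, and we have $\bw_\lambda=\bw^*$, $\Delta=0$ and $d_\lambda=d$. The method keeps $J$ buffers, the iterate and a running sum, which gives the bounds on memory and time.\qed

\section{Lower Bound for Linear Methods}

\begin{definition}[Linear method]\label{d:linear}
A linear method reads $n$ samples in order. For sample $t$, it evaluates the gradient $(\langle\ba_t,\bw\rangle-y_t)\ba_t$ at finitely many points $\bw$. Each of these points is a linear combination of gradients from earlier samples, with the empty combination being zero. The output is a linear combination of all the gradients. All coefficients are real numbers that do not depend on the samples.
\end{definition}

Let $\A_t=\ba_t\ba_t^\top$. For $U\subseteq\{1,\dots,n\}$, let $\A_U$ be the product of the $\A_t$ over $t\in U$, with later indices on the left. Without noise, the gradient at $\bw$ is $\A_t(\bw-\bw^*)$. By induction on $t$, there are numbers $c_U$, depending only on the method, such that
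\begin{align}
\bw^*-\hat\bw=\sum_Uc_U\A_U\bw^*,\qquad c_\emptyset=1.\label{eq:multilinear}
\end{align}
Define $p(z)=\sum_Uc_Uz^{|U|}$, so that $p(0)=1$.

\begin{lemma}[Variance limits growth]\label{l:growth}
Suppose that $\bH$ acts as $x\I$ on a subspace $V$ of dimension $k$, and that the method is $\delta$-accurate on $\bH$. Then, for all $\tau\in\mathbb C$,
\begin{align*}
|p(x(1+\tau))|^2\le\delta\exp(n|\tau|^2/k).
\end{align*}
\end{lemma}

\begin{proof}
Let $\bw^*\in V$ be a unit vector. Write the component of $\ba_t$ in $V$ as $\sqrt x\,\bz_t$, with $\bz_t$ standard Gaussian on $V$, and condition on all the $\bz_t$. The matrices $\A_t$ remain independent. The conditional mean of $\A_t$ preserves $V$ and acts on it as $x(\I+\Z_t)$, where $\Z_t=\bz_t\bz_t^\top-\I$. Each index occurs at most once in each product in \eqref{eq:multilinear}, so the conditional mean of $\bw^*-\hat\bw$ is
\begin{align}
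\sum_Uc_Ux^{|U|}\prod_{t\in U}(\I+\Z_t)\bw^*=\sum_U\alpha_U\Z_U\bw^*,\qquad\alpha_U:=\sum_{U'\supseteq U}c_{U'}x^{|U'|}.\label{eq:chaos}
\end{align}
The $\Z_t$ are independent, with $\E[\Z_t]=0$ and $\E[\Z_t^2]=(k+1)\I$. For $U\ne U'$, the inner product $\langle\Z_U\bw^*,\Z_{U'}\bw^*\rangle$ is linear in some $\Z_t$, so it has mean zero. Removing one factor at a time gives $\E\|\Z_U\bw^*\|^2=(k+1)^{|U|}$. Jensen's inequality and $\delta$-accuracy now yield
\begin{align*}
\sum_U\alpha_U^2(k+1)^{|U|}\le\delta.
\end{align*}
The expansion in \eqref{eq:chaos}, with every $\Z_t$ replaced by the scalar $\tau$, shows that $p(x(1+\tau))=\sum_U\alpha_U\tau^{|U|}$. By Cauchy--Schwarz,
\begin{align*}
|p(x(1+\tau))|^2\le\delta\sum_U\Big(\frac{|\tau|^2}{k+1}\Big)^{|U|}=\delta\Big(1+\frac{|\tau|^2}{k+1}\Big)^n\le\delta\exp(n|\tau|^2/k).&\qedhere
\end{align*}
\end{proof}

\paragraph{Proof of Theorem~\ref{t:lower}, part 1} Fix $k$, and let $L=\bar\lambda_k$ and $Q=\sqrt{L/\mu}$. For every $x\in[\mu,L]$, the covariance $\operatorname{diag}(x\I_k,\mu\I_{d-k})$ lies in $\mathcal C$, so Lemma~\ref{l:growth} holds for all these $x$. Taking $\tau=-1$ gives $n\ge k\ln(1/\delta)$, which suffices when $Q\le3$. For $Q>3$, define
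\begin{align}
\phi(v)=p(z(v)),\qquad z(v)=\frac{L+\mu}2-\frac{L-\mu}4\Big(v+\frac1v\Big),\qquad v_0=\frac{Q+1}{Q-1}\in(1,2).\label{eq:joukowski}
\end{align}
The function $\phi$ is analytic for $v\ne0$. Since $z(v_0)=0$, we have $\phi(v_0)=1$. On $|v|=1$ we have $z(v)\in[\mu,L]$, so $|\phi|\le\sqrt\delta$ by the lemma with $\tau=0$. On $|v|=e$ we have
\begin{align*}
|z(v)-L|\le\Big(\frac12+\frac{e+1/e}4\Big)L\le\sqrt2\,L,
\end{align*}
so $|\phi|\le\sqrt\delta\,e^{n/k}$ by the lemma with $x=L$. The three circles theorem (Lemma~\ref{l:complex}) gives
\begin{align*}
0=\ln|\phi(v_0)|\le\tfrac12\ln\delta+\frac nk\ln v_0.
\end{align*}
Since $\ln v_0\le2/(Q-1)\le3/Q$, we conclude that $n\ge\frac16kQ\ln(1/\delta)$. The second inequality of part 1 follows from $\sum_{i\le d}1/i\le1+\ln d$.\qed

\medskip
Part 2 replaces the interval $[\mu,L]$ by finitely many eigenvalues of a single matrix. Its proof is in Appendix~\ref{a:tuned}.

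\section{Trading Memory for Samples}

\paragraph{Proof of Corollary~\ref{c:memory}} Let $\nu=\max\{\mu,\frac1k\sum_{i>k}\bar\lambda_i\}$. The vector $(\bH+\nu\I)^{-1/2}\ba$ has a covariance of norm at most one and trace at most $2k$. Store $s=Ck$ samples for a large constant $C$, let $\hat\bH$ be their empirical covariance, and set $\bP=\hat\bH+\nu\I$. By Lemma~\ref{l:kl}, with probability at least $1-e^{-k}$,
\begin{align*}
\tfrac12(\bH+\nu\I)\preceq\bP\preceq\tfrac32(\bH+\nu\I).
\end{align*}
We run Dyadic Momentum on the covariates $\bP^{-1/2}\ba$ of the remaining samples. This change of variables preserves the excess risk and the noise assumption. In the original coordinates, it replaces $\bg_t$ by $\bP^{-1}\bg_t$, which the Woodbury formula computes within $O(kd)$ memory.

The new covariates are Gaussian. The $i$th eigenvalue of their covariance lies between $\frac23$ and $2$ times $\lambda_i/(\lambda_i+\nu)$, so the smallest is at least $\mu/(3\nu)$. By Lemma~\ref{l:moments}, we can take
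\begin{align*}
\kappa_*=O\bigg(\sqrt{\frac\nu\mu}\Big(k+\sum_{i>k}\sqrt{\bar\lambda_i/\nu}\Big)\bigg)=O\Big(\frac{k\sqrt\nu+S}{\sqrt\mu}\Big),\qquad S:=\sum_{i>k/2}\sqrt{\bar\lambda_i}.
\end{align*}
Finally, $k\sqrt\mu\le k\sqrt{\bar\lambda_k}\le2S$, and so $k\sum_{i>k}\bar\lambda_i\le k\sqrt{\bar\lambda_k}\cdot S\le2S^2$. These two bounds give $k\sqrt\nu\le2S$.\qed

\section{Single-Pass Regression over Hilbert Spaces}

In this section, $\ba$ is a feature vector in a Hilbert space and $f(\ba)=\E[y\mid\ba]$ need not be linear. The excess risk is $R_0(\bw)$. We take $\mu=\lambda>0$ and $\bw_0=0$. Since $\Delta\le R_\lambda(\bw_\lambda)$ and $\|\bw_\lambda\|_{\M}^2\le R_\lambda(0)=\E[f(\ba)^2]$, Theorem~\ref{t:general} gives
\begin{align}
\E\,R_0(\hat\bw)\le4\min_{\bw}R_\lambda(\bw)+\frac{35\sigma^2d_\lambda}n+2^{-n/n_0}\,\E[f(\ba)^2].\label{eq:oracle}
\end{align}
The first two terms are the usual risk bound for ridge regression. The buffers lie in the span of the samples, so the method can also be run with a kernel, using $O(n^2)$ kernel evaluations.

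\begin{assumption}[Capacity, embedding and smoothness]\label{as:kernel}
The quantities $\|\ba\|$, $\E[f(\ba)^2]$ and $\E[\epsilon^2\mid\ba]$ are $O(1)$ almost surely. There are $0<\gamma\le\alpha\le1$ and $0<\zeta\le1/2$ such that for all $\nu>0$,
\begin{align*}
d_\nu=O(\nu^{-\gamma}),\qquad\ba^\top(\bH+\nu\I)^{-1}\ba=O(\nu^{-\alpha})\ \text{a.s.},\qquad\min_{\bw}R_\nu(\bw)=O(\nu^{2\zeta}).
\end{align*}
\end{assumption}

The last bound follows from the standard source condition of order $\zeta$. The embedding bound always holds with $\alpha=1$.

\paragraph{Proof of Corollary~\ref{c:kernel}} Let $\theta=\max\{\alpha,1/2\}$ and $\lambda\le1/2$. We use the identity $x^{-1/2}=\frac1\pi\int_0^\infty(x+t)^{-1}t^{-1/2}\,dt$ and split the integral at $\lambda$ and at $1$. Almost surely,
\begin{align*}
\ba^\top\M^{-1/2}\ba=O\Big(\lambda^{-\alpha}\int_0^\lambda t^{-1/2}dt+\int_\lambda^1t^{-\alpha-1/2}dt+\int_1^\infty t^{-3/2}dt\Big)=O\big(\lambda^{1/2-\theta}\log(1/\lambda)\big).
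\end{align*}
So Assumption~\ref{as:moment} holds with $\kappa_*=O(\lambda^{-\theta}\log(1/\lambda))$, and $n_0=O(\lambda^{-\theta}\log^5(1/\lambda))$. For a large constant $C$ and large $n$, choose
\begin{align*}
\lambda=\max\Big\{n^{-\frac1{2\zeta+\gamma}},\ \big(C\log^6(n)/n\big)^{1/\theta}\Big\}.
\end{align*}
The second term ensures $n\ge2n_0\log_2n$, so the last term in \eqref{eq:oracle} is $O(n^{-2})$. The first term ensures $\lambda^{-\gamma}/n\le\lambda^{2\zeta}$. Hence the excess risk is $O(\lambda^{2\zeta})$, which is the claimed rate. When $2\zeta+\gamma>\theta$, the first term is the larger one for large $n$, and no logarithm appears.

The lower bound is the classical degree argument. For $x\in(0,1]$, consider the one-dimensional problem with $\ba=\sqrt x$ and $y=x^\zeta$. We have $x/(x+\nu)\le\min\{1,1/\nu\}$ and $\min R_\nu=x^{2\zeta}\nu/(x+\nu)\le\nu^{2\zeta}$, so Assumption~\ref{as:kernel} holds with all constants equal to one. By \eqref{eq:multilinear}, the excess risk is $x^{2\zeta}p(x)^2$, where $p$ has degree at most $n$ and $p(0)=1$. Let $x_0=1/(25n^2)$. If $|p|\le1/2$ on $[x_0,1]$, then Lemma~\ref{l:complex} gives
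\begin{align*}
|p(0)|\le\frac12\Big(\frac{1+\sqrt{x_0}}{1-\sqrt{x_0}}\Big)^n\le\frac{\sqrt e}2<1,
\end{align*}
a contradiction. So some $x\ge x_0$ has excess risk at least $x_0^{2\zeta}/4=\Omega(n^{-4\zeta})$.\qed

\begin{remark}[Dimension-free acceleration]
Suppose that $\ba$ is Gaussian, $f(\ba)=\langle\ba,\bw^*\rangle$ and $\tr\bH^{1/2}<\infty$. For large $n$, take $\rho=3\tr\bH^{1/2}$ and $\lambda=(C\rho\log^5(n)/n)^2$ in \eqref{eq:oracle}. The excess risk is then
\begin{align*}
\tilde O\big((\tr\bH^{1/2})^2\|\bw^*\|^2/n^2\big)+O(\sigma^2d_\lambda/n).
\end{align*}
The corresponding bound of \citet{varre2022} has $d\tr\bH$ in place of $(\tr\bH^{1/2})^2$.
\end{remark}

\section{Conclusions}

We determined, up to logarithmic factors, how many samples a linear single-pass method needs for least squares under any eigenvalue profile. The optimal rate is attained by keeping gradient averages at all dyadic scales, and it improves polynomially on accelerated SGD for heavy-tailed spectra. Three questions remain open: whether the lower bound extends to all algorithms with $\tilde O(d)$ memory, whether the logarithmic factors can be removed, and whether the method can be tuned without knowing $\mu$ and $\kappa_*$.

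\appendix

\section{Auxiliary lemmas}\label{a:aux}

\begin{lemma}[Classical facts]\label{l:complex}\leavevmode
\begin{enumerate}
\item (Three circles.) If $\phi$ is analytic on $1\le|v|\le e$, with $|\phi|\le A$ on $|v|=1$ and $|\phi|\le B$ on $|v|=e$, then $|\phi(v)|\le A\,(B/A)^{\ln|v|}$ on this annulus.
\item \citep{rivlin1990} Let $0<\mu<L$ and $Q=\sqrt{L/\mu}$. Suppose that a polynomial $p$ of degree at most $m$, with $m\ge1$, satisfies $|p|\le A$ at the $m+1$ Chebyshev extreme points of $[\mu,L]$. Then $|p(0)|\le A\big(\frac{Q+1}{Q-1}\big)^m$.
\end{enumerate}
\end{lemma}

\begin{lemma}[\citealp{koltchinskii2017}]\label{l:kl}
Let $\hat\C$ be the empirical covariance of $s$ i.i.d.\ samples from $\mathcal N(0,\C)$, where $\|\C\|\le1$. For $t\ge1$, let $r=(\tr\C+t)/s$. With probability at least $1-e^{-t}$, we have $\|\hat\C-\C\|=O(\sqrt r+r)$.
\end{lemma}

\paragraph{Proof of Lemma~\ref{l:moments}}
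(1) The matrix inequality is Assumption~\ref{as:moment} for linear $\varphi$. Its left side is $\E[\ba\ba^\top\M^{-1/2}\ba\ba^\top]$, which dominates $\bH\M^{-1/2}\bH$ because the difference is $\E[(\ba\ba^\top-\bH)\M^{-1/2}(\ba\ba^\top-\bH)]$. So every eigenvalue $h$ of $\bH$ satisfies $h/\sqrt{h+\lambda}\le\rho$. Hence $\sqrt{h+\lambda}\le\rho+\sqrt\lambda\le2\rho$.

(2) Let $\mathbf u_i$ be the eigenvectors of $\bH$. By Cauchy--Schwarz, $\E[\langle\ba,\bw\rangle^2\langle\ba,\mathbf u_i\rangle^2]\le C\lambda_i\|\bw\|_{\bH}^2$. Multiply by $(\lambda_i+\lambda)^{-1/2}$ and sum over $i$.

(3) The argument in (1), with $\bH^{-1}$ in place of $\M^{-1/2}$, gives $\rho_1\ge1$. Since $\bH^{-1}\preceq\mu^{-1/2}\bH^{-1/2}$, we have $\rho_1\le\rho_{1/2}/\sqrt\mu$. For every $c>0$ we have $\bH^{-1/2}\preceq\frac12(c\I+c^{-1}\bH^{-1})$, so $\rho_{1/2}\le\frac12(c\rho_0+\rho_1/c)$. Optimizing over $c$ gives $\rho_{1/2}\le\sqrt{\rho_0\rho_1}$.\qed

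\section{Proof of Lemma~\ref{l:response}}\label{a:response}

Fix $x\in[\mu,4\rho^2]$ and let $r_x=2\sqrt{x\eta J}$. From \eqref{eq:params},
\begin{align}
\frac{2\sqrt J}T\le r_x\le\frac{4\kappa_*\sqrt J}T\le1,\qquad\qquad\sqrt\eta\le\frac1{160J^{5/2}\rho}.\label{eq:rx}
\end{align}
Write $G(u)=\eta\sum_j1/Q_j(u)$, where
\begin{align*}
Q_j(u)=\frac{(1-u)(1-\beta_ju)}u=\frac1u-(1+\beta_j)+\beta_ju.
\end{align*}

\paragraph{Stability.} We first show that $1+xG(u)\ne0$ for $|u|\le1$ and $u\ne1$. For non-real $u$, we have $\im Q_j=(\beta_j-|u|^{-2})\im u$. So every $\im(1/Q_j)$ has the sign of $\im u$, and $G(u)$ is not real. For $u\in[0,1)$, we have $G(u)\ge0$. For $u\in[-1,0)$, we have $Q_j\le-2$, so $x|G(u)|\le x\eta J/2=r_x^2/8<1$. At $u=1$ the function $G$ has a simple pole, so the singularities of $K_x$ and $B_x$ there are removable. Both rational functions are therefore analytic in a neighborhood of the closed unit disc.

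\paragraph{The unit circle.} Let $u=e^{i\omega}$ with $\omega\in(0,\pi]$. Set
\begin{align*}
r=|1-u|=2\sin(\omega/2),\qquad s=\max\{r,1/T\},\qquad\theta_j=1-\beta_j=2^{-j}.
\end{align*}
Let $\ell_j=|1-\beta_ju|$, so that $\ell_j^2=\theta_j^2+\beta_jr^2$ and $|Q_j|=r\ell_j$. We have $\ell_j\ge\theta_j\ge1/T$. Since $r\le2$, we also have $\ell_j^2\ge(\theta_j^2/4+\beta_j)r^2=(1+\beta_j)^2r^2/4$. Hence $\ell_j\ge s/2$, and
\begin{align}
|G(u)|\le\frac{2\eta J}{rs}.\label{eq:Gupper}
\end{align}
Next, $\im(1/Q_j)=\theta_j\sin\omega/(r^2\ell_j^2)\ge0$ for every $j$. Suppose that $r\le1$, so that $\sin\omega\ge\frac{\sqrt3}2r$ and $s\in[1/T,1]$. The $\theta_j$ cover all dyadic scales in this range, so some $j$ satisfies $s/2<\theta_j\le s$. For this $j$ we have $\theta_j/\ell_j^2\ge\theta_j/(\theta_j^2+s^2)\ge2/(5s)$. Keeping only this term,
\begin{align}
\im G(u)\ge\frac{\sqrt3}5\cdot\frac\eta{rs}\ge\frac\eta{3rs}\qquad\text{for }r\le1.\label{eq:Glower}
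\end{align}
We now consider two ranges of $r$.
\begin{itemize}
\item If $r\le r_x$, then $r\le1$ and $s\le r_x$ by \eqref{eq:rx}. From $|1+xG|\ge x\im G$, \eqref{eq:Gupper} and \eqref{eq:Glower}, we get
\begin{align*}
|xK_x|\le6J\qquad\text{and}\qquad|B_x|\le\frac{3s}{x\eta}\le\frac{12J}{r_x}.
\end{align*}
\item If $r>r_x$, then \eqref{eq:Gupper} gives $x|G|\le r_x^2/(2r^2)\le1/2$. So $|1+xG|\ge1/2$, and
\begin{align*}
|xK_x|\le\frac{r_x^2}{r^2}\qquad\text{and}\qquad|B_x|\le\frac2r.
\end{align*}
\end{itemize}

\paragraph{Parseval's identity.} Suppose that $\Phi(u)=\sum_t\Phi_tu^t$ has real coefficients and is analytic on the closed disc. Suppose also that $|\Phi(e^{i\omega})|^2\le\Psi(r)$ for a nonincreasing function $\Psi\ge0$. Since $r\ge2\omega/\pi$,
\begin{align*}
\sum_t\Phi_t^2=\frac1\pi\int_0^\pi|\Phi(e^{i\omega})|^2\,d\omega\le\frac12\int_0^\infty\Psi(r)\,dr.
\end{align*}
Our bounds on $|xK_x|$ and $|B_x|$ are nonincreasing in $r$. Using \eqref{eq:rx}, we conclude that
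\begin{align*}
x^2\sum_th_t(x)^2&\le\frac12\Big(36J^2r_x+\frac{r_x}3\Big)\le38J^{5/2}\sqrt{x\eta}\le\frac{\sqrt x}{4\rho},\\
\sum_tb_t(x)^2&\le\frac12\Big(\frac{144J^2}{r_x}+\frac4{r_x}\Big)\le37J^{3/2}T\le\frac{n_0}{16}.
\end{align*}
This proves the lemma.\qed

\section{Proof of Theorem~\ref{t:lower}, part 2}\label{a:tuned}

Let $L=\bar\lambda_k$, $Q=\sqrt{L/\mu}\le k$ and $m=\lfloor Q/5\rfloor$. Let $\bH$ be diagonal, with the eigenvalue $L$ repeated $k-m\ge k/2$ times. If $m\ge1$, let it also have each of the other $m$ Chebyshev extreme points of $[\mu,L]$ as an eigenvalue. The remaining $d-k$ eigenvalues are $\mu$. Then $\bH\in\mathcal C$.

Consider any linear method that is $\frac1{16}$-accurate on $\bH$, and let $p$ be its polynomial. Lemma~\ref{l:growth} with $x=L$ and $\tau=-1$ gives $n\ge\frac k2\ln16\ge k$. This settles the case $m=0$.

Now let $m\ge1$, and define $\phi$ and $v_0$ as in \eqref{eq:joukowski}. Then $v_0<2$ and $v_0^m\le e^{3m/Q}<2$. By Lemma~\ref{l:growth}, we have $|p|\le1/4$ at the $m+1$ extreme points, and $|\phi|\le\frac14e^{2n/k}$ on $|v|=e$. Write $\phi(v)=\sum_{j\in\mathbb Z}\phi_jv^j$, where $\phi_{-j}=\phi_j$ because $\phi(v)=\phi(1/v)$. Cauchy's estimate gives $|\phi_j|\le\frac14e^{2n/k-|j|}$. So, for $1\le|v|\le2$,
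\begin{align*}
\Big|\sum_{|j|>m}\phi_jv^j\Big|\le\frac12e^{2n/k}\sum_{j>m}(2/e)^j\le1.4\,e^{2n/k}(2/e)^m=:E.
\end{align*}
The symmetric sum $\sum_{|j|\le m}\phi_jv^j$ equals $p_m(z(v))$ for a polynomial $p_m$ of degree at most $m$. This polynomial is bounded by $\frac14+E$ at the extreme points, so Lemma~\ref{l:complex} gives $|p_m(0)|\le2(\frac14+E)$. Therefore,
\begin{align*}
1=p(0)\le|p_m(0)|+E\le\tfrac12+3E.
\end{align*}
It follows that $E\ge1/6$, and so $2n/k\ge m\ln(e/2)-\ln8.4\ge0.3m-2.2$. Together with $n\ge k$, this gives $n=\Omega(kQ)$.\qed

\end{document}
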